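\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
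\newcommand{\bd}{\mathbf d}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\zero}{\mathbf 0}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\conv}{conv}

\title[Multigraded Regularity and Truncations on Toric Varieties]{Characterizing Multigraded Regularity by Truncations\\ on Smooth Projective Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruce, Cranton Heller, and Sayrafi proved that multigraded regularity on a product of projective spaces can be read from the twists in the minimal free resolution of a truncation. We find all smooth projective toric varieties that admit a criterion of this kind. They are the products whose factors are projective spaces blown up in at most two points. On every other one, no list of allowed twists works, even for virtual resolutions. We then prove a substitute that holds on all smooth projective toric varieties: a duality between bounds on the twists of a Bondal--Thomsen monad and vanishing conditions on cohomology. On products of projective spaces this duality explains the symmetry between linearity and quasilinearity, and it gives a criterion for regularity with no saturation hypothesis.
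\end{abstract}

\maketitle

\section{Introduction}

Castelnuovo--Mumford regularity is defined by cohomology but can be computed from syzygies. For a finitely generated module $M$ over a standard graded polynomial ring with maximal ideal $\m$, Eisenbud and Goto \cite{EG84} showed that the following conditions are equivalent:
\begin{enumerate}
\item $H^i_\m(M)_p=0$ whenever $p+i>d$;
\item $M_{\geq d}$ is generated in degree $d$ and has a linear resolution.
\end{enumerate}
Maclagan and Smith \cite{MS04} extended the first condition to modules over the Cox ring $S$ of a smooth projective toric variety $X$, with the irrelevant ideal $B$ in place of $\m$.

For a product of projective spaces, Bruce, Cranton Heller, and Sayrafi found the matching extension of the second condition. They proved that a module with $H^0_B(M)=0$ is $\bd$-regular exactly when $M_{\geq\bd}$ has a \emph{quasilinear} resolution generated in degree $\bd$ \cite[Thm.~A]{BCHS21}. Their theorem refines a criterion of Berkesch, Erman, and Smith in terms of virtual resolutions \cite[Thm.~2.9]{BES20}. They end by observing that other toric varieties, whose nef and effective cones differ, call for new notions of truncation and of linearity.

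Later work has produced bounds on regularity \cite{BCHS22}, cellular resolutions for truncations of $S$ \cite{CH25}, and linear resolutions of the diagonal \cite{Yang26}. There are also other definitions of regularity, adapted to exceptional collections \cite{CMR06}, Tate resolutions \cite{BE26}, and scrolls \cite{MS25}. To our knowledge, the criterion of \cite{BCHS21} for the regularity of Maclagan and Smith has not been extended to any further toric variety. In this paper we extend it as far as it can go, and we give a replacement for it on the remaining varieties.

\subsection{Extending the Criterion}

Write $\bp\geq\bd$ if $\bp-\bd$ is nef, and set $M_{\geq\bd}=\bigoplus_{\bp\geq\bd}M_\bp$. In general this is not a submodule of $M$. It nevertheless has a minimal free resolution: a complex of free $S$-modules, generated in degrees $\geq\bd$, that resolves $M$ in all degrees $\geq\bd$ (see Section~\ref{sec:trunc}). On a product of projective spaces this is the usual resolution of the usual truncation.

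We call $X$ a \emph{two-point product} if $X=X_1\times\cdots\times X_r$, where $X_k$ is the blowup of $\PP^{n_k}$ in zero, one, or two distinct points. Pushing divisors forward to $\PP^{n_1}\times\cdots\times\PP^{n_r}$ gives a map $\delta=(\delta_1,\dots,\delta_r)\colon\Pic X\to\ZZ^r$. For a nef class $\ba$ put
\[
w(\ba)=1+\sum_{k=1}^r\max\{\delta_k(\ba)-1,\,0\}\quad\text{if }\ba\neq\zero,\qquad w(\zero)=0.
\]
A resolution $F_\bullet$ of $M_{\geq\bd}$ is \emph{quasilinear} if every generator of $F_j$ has degree $\bd+\ba$ with $w(\ba)\leq j$. In particular $F_0$ is then generated in degree $\bd$. When no points are blown up this is the condition of \cite{BCHS21}, so our first result contains their main theorem.

\begin{theoremalpha}\label{thm:A}
Let $X$ be a two-point product and let $M$ be a finitely generated graded $S$-module with $H^0_B(M)_{\geq\bd}=0$. Then $M$ is $\bd$-regular if and only if the minimal free resolution of $M_{\geq\bd}$ is quasilinear. In this case the resolution is finite.
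\end{theoremalpha}

One would like such a theorem on every smooth projective toric variety, with a suitable list of allowed twists. We show that this is impossible, and that Theorem~\ref{thm:A} covers every case in which it can be done. A \emph{shape} is a sequence $Q=(Q_0,Q_1,\dots)$ of subsets of $\Pic X$ with $Q_0=\{\zero\}$; the other sets are arbitrary. A resolution \emph{has shape $Q$} if its $j$-th term is a sum of modules $S(-\ba)$, or of sheaves $\OO(-\ba)$, with $\ba\in Q_j$.

\begin{theoremalpha}\label{thm:B}
For a smooth projective toric variety $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is a two-point product.
\item There is a shape $Q$ such that a finitely generated graded module $M$ with $H^0_B(M)=0$ is $\zero$-regular if and only if the minimal free resolution of $M_{\geq\zero}$ has shape $Q$.
\item There is a shape $Q$ such that a coherent sheaf is $\zero$-regular if and only if it has a resolution of shape $Q$.
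\end{enumerate}
\end{theoremalpha}

Condition (3) involves no truncation, so it also settles how far the criterion of \cite{BES20} extends. If truncations are required to be submodules, resolved in the ordinary way, then only products of projective spaces remain (Corollary~\ref{cor:ordinary}).

To prove Theorem~\ref{thm:B} we show that any such criterion forces every line in $X$ to be cut out by $\zero$-regular divisors. Mixed volumes turn this into strong restrictions on the polytopes of nef divisors, and we classify the polytopes that satisfy them.

\subsection{A Criterion on Every Toric Variety}

By Theorem~\ref{thm:B}, a criterion on an arbitrary $X$ must use a different vanishing condition. Let $\Theta\subset\Pic X$ be the Bondal--Thomsen collection. The resolution of the diagonal of Hanlon, Hicks, and Lazarev \cite{HHL24} attaches to each coherent sheaf $\cF$ a minimal free complex $G(\cF)$ generated in degrees from $\Theta$. It plays the role of the resolution of the truncation. The two agree when $\Theta$ is nef and the module has no local cohomology in nef degrees.

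In Section~\ref{sec:general} we define an involution $\theta\mapsto\theta^*$ and a partial order on $\Theta$. A \emph{weight} is a strictly increasing function $\phi\colon\Theta\to\ZZ$. Its \emph{dual} is the weight
\[
\phi^*(\theta)=\kappa(\theta)+1-\phi(\theta^*),
\]
where $\kappa(\theta)$ is the Iitaka dimension of $\theta$.

\begin{theoremalpha}\label{thm:C}
Let $X$ be any smooth projective toric variety, $\phi$ a weight, and $\cF$ a coherent sheaf. The following are equivalent.
\begin{enumerate}
\item Every summand $S(-\theta)$ of $G(\cF)_j$ satisfies $\phi(\theta)\leq j$.
\item $H^i(X,\cF(-\theta))=0$ for all $\theta\in\Theta$ and all $i\geq\phi^*(\theta)$.
\end{enumerate}
\end{theoremalpha}

On a product of projective spaces, the weights defining linearity and quasilinearity are dual to each other away from $\zero$. This accounts for the exchange of the two notions observed in \cite[\S7]{BCHS21}. Theorem~\ref{thm:C} also yields a form of \cite[Thm.~A]{BCHS21} for modules with arbitrary $B$-torsion (Corollary~\ref{cor:torsion}).

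\subsection*{Outline}
Section~\ref{sec:background} fixes notation and defines resolutions of truncations. Sections~\ref{sec:criterion}, \ref{sec:converse}, and \ref{sec:general} prove Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C}, respectively. Section~\ref{sec:betti} considers criteria that use the whole Betti table and states what remains open.

\section{Notation and Background}\label{sec:background}

Let $X$ be a smooth projective toric variety of dimension $n$ over an algebraically closed field $\kk$, with fan $\Sigma$ and character lattice $L$. Its Cox ring $S=\kk[x_\rho\mid\rho\in\Sigma(1)]$ is graded by $\Pic X$, and $\m$ denotes the ideal of all variables. Modules are graded and, unless stated otherwise, finitely generated. Complexes are indexed homologically, and a free complex is \emph{minimal} if its differentials vanish modulo $\m$. We write $t^+=\max\{t,0\}$.

For $i>0$ we have $H^i(\wt M(\bp))=H^{i+1}_B(M)_\bp$. The map from $M$ to $\Gamma_*\wt M=\bigoplus_\bp H^0(\wt M(\bp))$ has kernel $H^0_B(M)$ and cokernel $H^1_B(M)$. Both vanish for $M=S$. See \cite{CLS11} for these facts.

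A nef class $\bq$ is globally generated and has a lattice polytope $P_\bq\subset L_\RR$, defined up to translation. By the Batyrev--Borisov theorem \cite[Thm.~9.2.7]{CLS11}, $H^i(\OO(-\bq))$ vanishes unless $i=\dim P_\bq$ and the relative interior of $P_\bq$ contains a lattice point. We normalize mixed volumes so that $\MV(P_{\bq_1},\dots,P_{\bq_n})$ is the intersection number $\bq_1\cdots\bq_n$ \cite[\S5.4]{Fulton93}. Mixed volume is monotone and Minkowski additive in each argument, and on segments it is the absolute value of the determinant.

\subsection{Multigraded Regularity}

Let $\cC$ be the minimal generating set of the monoid $\Nef X\subset\Pic X$, and let $i\cC$ be the set of sums of $i$ elements of $\cC$, with repetition allowed. As in \cite{BCHS21,BCHS22}, regularity is always taken with respect to $\cC$.

\begin{definition}[\cite{MS04}]
A module $M$ is \emph{$\bd$-regular} if $H^0_B(M)_\bp=0$ for all $\bp\geq\bd$ other than $\bd$, and $H^{i+1}_B(M)_\bp=0$ whenever $i\geq0$ and $\bp\geq\bd-\bq$ for some $\bq\in i\cC$. A coherent sheaf $\cF$ is \emph{$\bd$-regular} if $H^i(\cF(\bp))=0$ whenever $i>0$ and $\bp\geq\bd-\bq$ for some $\bq\in i\cC$.
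\end{definition}

Thus a module with $H^0_B(M)_{\geq\bd}=0$ is $\bd$-regular exactly when $\wt M$ is $\bd$-regular and $M_\bp\to H^0(\wt M(\bp))$ is onto for all $\bp\geq\bd$. We will use the multigraded form of Mumford's lemma \cite[Thm.~2.1]{HSS06}, whose short proof we recall.

\begin{lemma}\label{lem:mumford}
Suppose $H^i(\cF(-\bq))=0$ for all $i>0$ and $\bq\in i\cC$. Then $\cF$ is $\zero$-regular. The submodule $M(\cF)\subseteq\Gamma_*\cF$ generated by $H^0(\cF)$ is $\zero$-regular, has no $B$-torsion, and sheafifies to $\cF$.
\end{lemma}

\begin{proof}
For $\bc\in\cC$, tensor the exact Koszul complex
\[
\cdots\to\textstyle\bigwedge^2S_\bc\otimes\OO(-\bc)\to S_\bc\otimes\OO\to\OO(\bc)\to0
\]
with the sheaves $\cF(-\bq)$. This shows that $\cF(\bc)$ again satisfies the hypothesis and that $S_\bc\otimes H^0(\cF)\to H^0(\cF(\bc))$ is onto. By induction $\cF$ is $\zero$-regular and $M(\cF)$ agrees with $\Gamma_*\cF$ in all nef degrees. Any module that vanishes in all nef degrees is $B$-torsion, so $M(\cF)$ sheafifies to $\cF$.
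\end{proof}

\subsection{Resolutions of Truncations}\label{sec:trunc}

\begin{definition}
A \emph{free resolution of $M_{\geq\bd}$} is a complex $\cdots\to F_1\to F_0\to M\to0$ of $S$-modules that is exact in every degree $\bp\geq\bd$, in which each $F_j$ is free and generated in degrees $\geq\bd$.
\end{definition}

To build a minimal one, let $F_0$ be a minimal free cover of the submodule generated by $M_{\geq\bd}$, and repeat with the kernel of $F_0\to M$ in place of $M$. In other words, the truncation of \cite{MS04} is applied at every step. The usual comparison theorem needs exactness only in the degrees of the generators, so the minimal resolution is unique up to isomorphism.

The homology of the augmented complex is $B$-torsion, so $\wt F_\bullet$ resolves $\wt M$. If only finitely many degrees of generators occur, then the minimal resolution is finite. Indeed, take a linear function on $\Pic X$ that is positive on the degrees of the variables; its minimum on the generators of $F_j$ increases strictly with $j$.

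\begin{example}
The blowup of $\PP^2$ at a point has Cox ring $\kk[x_0,x_1,x_2,y]$, with degrees $H$, $H-E$, $H-E$, and $E$. Every monomial of nef degree divisible by $y$ is divisible by $x_1y$ or $x_2y$. Hence the minimal free resolution of $(S/\langle y\rangle)_{\geq\zero}$ is
\[
S\longleftarrow S(-H)^2\longleftarrow S(-2H+E)\longleftarrow0,
\]
which is quasilinear.
\end{example}

\section{Regularity on Two-Point Products}\label{sec:criterion}

The proof in \cite{BCHS21} compares Koszul homology with the cohomology of twisted cotangent sheaves, using subcomplexes of the Koszul complex. We follow that plan. The new difficulty is that the Koszul complex passes through degrees that are not nef, where the resolution says nothing about $M$.

\subsection{Koszul Complexes in Nef Degrees}\label{sec:koszul}

In this subsection $X$ is the blowup of $\PP^n$ at the coordinate points indexed by a set $T\subset\{0,\dots,n\}$, where $|T|\leq2$, and $T=\varnothing$ if $n=1$. The Cox ring has variables $x_0,\dots,x_n$ and $y_t$ for $t\in T$, with
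\[
\deg y_t=E_t,\qquad\deg x_i=H-\sum_{t\in T\smallsetminus i}E_t.
\]
We have $\cC=\{H\}\cup\{H-E_t\mid t\in T\}$. So a class $\bb=mH-\sum m_tE_t$ is nef exactly when all $m_t\geq0$ and $\sum m_t\leq m$. A monomial $x^\alpha y^\beta$ has degree $\bb$ exactly when $\sum\alpha_i=m$ and $\alpha_t+\beta_t=m-m_t$ for all $t\in T$. Put $\bb^+=mH-\sum m_t^+E_t$. The description of the monomials gives two facts, valid for every nef $\bq$.
\begin{enumerate}
\item[(a)] If $m<0$, or if $m_t>m$ for some $t$, then $S_{\bb-\bq}=0$.
\item[(b)] Multiplication by $\prod_t y_t^{(-m_t)^+}$ is a bijection $S_{\bb^+-\bq}\to S_{\bb-\bq}$.
\end{enumerate}
Let $K_\bullet$ be the Koszul complex on $x_0,\dots,x_n$ alone.

\begin{lemma}\label{lem:W}
Let $\ba=mH-\sum m_tE_t$ be nef. There is a subcomplex $W^\ba\subseteq K(\ba)$ with the following properties.
\begin{enumerate}
\item Its terms are sums of modules $S(\bb)$ with $\bb$ nef.
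\item It equals $K(\ba)$ in degree $-\bq$ for every nef $\bq$.
\item If $m=0$ then $W^\ba=S$. If $m>0$, then for some $\bc\in\cC$ the complex $\wt W^\ba$ is isomorphic in the derived category to a bounded complex that has a sum of copies of $\OO(-s\bc)$ in index $m-1+s$ for each $s\geq1$, and no other terms. If $m>n$ then $\wt W^\ba$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
The summands of $K(\ba)$ are the modules $S(\bb_I)$ for $I\subseteq\{0,\dots,n\}$, where
\[
\bb_I=(m-|I|)H-\sum_{t\in T}\bigl(m_t-|I\smallsetminus t|\bigr)E_t.
\]
Call $I$ \emph{admissible} if $|I|\leq m$ and $I$ contains no $t\in T$ with $m_t=m$. Let $W^\ba$ be the sum, over admissible $I$, of the submodules
\[
S(\bb_I^+)\cong\prod_ty_t^{(|I\smallsetminus t|-m_t)^+}\cdot S(\bb_I)\subseteq S(\bb_I).
\]
Subsets of admissible sets are admissible, and the exponents above do not increase when $I$ shrinks. Hence $W^\ba$ is a subcomplex. Property (2) follows from (a) for inadmissible $I$ and from (b) for admissible $I$.

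For (1) we need $\sum_t(m_t-|I\smallsetminus t|)^+\leq m-|I|$ when $I$ is admissible. If at most one term of the sum is positive, this follows directly from admissibility. If the terms for two indices $t,t'$ are positive, it follows from $m_t+m_{t'}\leq m$ and $|I\smallsetminus t|+|I\smallsetminus t'|\geq|I|$.

For (3), the case $m=0$ is clear, so let $m>0$. Suppose first that $\ba=m\bc$ with $\bc\in\cC$. Then $\bb_I^+=(m-|I|)\bc$ for admissible $I$. The entries of the differential are, up to sign,
\[
x_i\prod_{t'\neq i}y_{t'}\quad\text{if }\bc=H,\qquad\qquad x_i\prod_{t'\neq i,t}y_{t'}\ \ (i\neq t)\quad\text{if }\bc=H-E_t.
\]
In each case these monomials form a basis of $S_\bc$. So $W^\ba$ is the part in indices $\leq m$ of the Koszul complex on $S_\bc$, twisted by $m\bc$. The full Koszul complex is exact on $X$ and has length at most $n+1$. Thus $\wt W^\ba$ is isomorphic to the part in indices $>m$, shifted down by one, which proves (3) in this case.

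For any other $\ba$ we have $m_t<m$ for all $t$, so $I$ is admissible exactly when $|I|\leq m$. Multiplication by $\prod y_t^{m_t}$ maps $K(\ba)$ to $K(mH)$ and restricts to an injection $W^\ba\to W^{mH}$. On the summand for $I$ this is the map
\[
S(\bb_I^+)\to S\bigl((m-|I|)H\bigr)\quad\text{given by}\quad\prod_ty_t^{(m_t-|I\smallsetminus t|)^+}.
\]
It suffices to show that the sheafified cokernel is exact. It is supported on the disjoint divisors $E_t$, so we work near one of them. If $t\notin I$ and $|I|=m$, the summand of the cokernel for $I$ is zero, because $m_t<m$. The remaining summands come in pairs $I$, $I\cup t$ with $t\notin I$, and the exponent of $y_t$ is the same for both. The map between them is multiplication by $\pm x_t\prod_{t'\neq t}y_{t'}$, which has no zero on $E_t$. So near $E_t$ the cokernel is the cone of an isomorphism, and it is exact.
\end{proof}

\subsection{From Regularity to Quasilinearity}

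For the rest of this section $X$ is a two-point product. After twisting $M$ we may take $\bd=\zero$. Put $\nn=(n_1,\dots,n_r)$.

\begin{theorem}\label{thm:forward}
Let $M$ be $\zero$-regular with $H^0_B(M)_\zero=0$, and let $F_\bullet$ be the minimal free resolution of $M_{\geq\zero}$. If $F_j$ has a generator of degree $\ba$, then $w(\ba)\leq j$ and $\delta(\ba)\leq\nn$.
\end{theorem}

\begin{proof}
Let $K_\bullet$ now be the Koszul complex on the $x$-variables of all factors, and let $\overline F_\bullet$ be the reduction of $F_\bullet$ modulo these variables. Fix a nonzero nef class $\ba=(\ba_1,\dots,\ba_r)$, and let $W\subseteq K(\ba)$ be the tensor product over $\kk$ of the complexes $W^{\ba_k}$. There are quasi-isomorphisms of complexes of vector spaces
\[
(\overline F_\bullet)_\ba\simeq(K(\ba)\otimes F_\bullet)_\zero=(W\otimes F_\bullet)_\zero\simeq(W\otimes M)_\zero\simeq\mathbf R\Gamma(X,\wt W\otimes\wt M).
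\]
The equality holds by Lemma~\ref{lem:W}(2), since $F_\bullet$ is generated in nef degrees. The last two steps use Lemma~\ref{lem:W}(1): in a nef degree $\bb$, the complex $F_\bullet$ resolves $M_\bb$, and $M_\bb\simeq\mathbf R\Gamma(\wt M(\bb))$ by the hypotheses on $M$.

By Lemma~\ref{lem:W}(3) we may replace $\wt W$ by a bounded complex whose term in index $w(\ba)-1+s$ is a sum of bundles $\OO(-\bq)$ with $\bq\in s\cC$, and in which only $s\geq1$ occurs. For such $\bq$, regularity gives $H^i(\wt M(-\bq))=0$ for $i\geq s$. So this term contributes to hypercohomology only in homological indices at least $w(\ba)$. Moreover $\wt W$ is exact unless $\delta(\ba)\leq\nn$. Therefore, for every nef $\ba$,
\begin{equation}\label{eq:bound}
H_j(\overline F_\bullet)_\ba\neq0\quad\Longrightarrow\quad w(\ba)\leq j\ \text{ and }\ \delta(\ba)\leq\nn,
\end{equation}
the case $\ba=\zero$ being trivial.

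The complex $\overline F_\bullet$ is minimal and free over the polynomial ring in the $y$-variables. Their degrees lie in the kernel of $\delta$, so $\overline F_\bullet$ splits according to the value of $\delta$ on its generators. Fix a value $\mm$ that occurs, and let $j$ be the least index in which it occurs. A generator of $\overline F_j$ of degree $\ba$ with $\delta(\ba)=\mm$ is then a cycle, and by minimality it is not a boundary. So \eqref{eq:bound} applies to it. Since $w(\ba)$ depends only on $\delta(\ba)$, the theorem follows.
\end{proof}

\subsection{From Quasilinearity to Regularity}

\begin{proposition}\label{prop:backward}
Let $\cF_\bullet$ be a resolution of a coherent sheaf $\cF$ in which $\cF_j$ is a sum of bundles $\OO(-\ba)$ with $\ba$ nef and $w(\ba)\leq j$. Then $\cF$ is $\zero$-regular, and $H^0(\cF_0(\bp))\to H^0(\cF(\bp))$ is onto for all nef $\bp$.
\end{proposition}

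\begin{proof}
We first check that the structure sheaf of a single factor is $\zero$-regular. In the notation of Section~\ref{sec:koszul}, a class $\bq=mH-\sum m_tE_t$ in $m\cC$, with $m>0$, has polytope
\[
P_\bq=\Bigl\{\alpha\in\RR_{\geq0}^{n+1}\Bigm|\sum\alpha_i=m,\ \alpha_t\leq m-m_t\text{ for }t\in T\Bigr\}.
\]
Suppose exactly $s$ coordinates are not identically zero on $P_\bq$. Then $\dim P_\bq<s$, and a lattice point in the relative interior forces $s\leq m$. Hence $H^m(\OO(-\bq))=0$, and Lemma~\ref{lem:mumford} applies.

Now let $\bp$ be nef on $X$, let $\bq\in i\cC$, and let $w(\ba)\leq j$, where $i+j>0$. By the K\"unneth formula and the previous paragraph, $\OO(\bp-\bq-\ba)$ has no cohomology above degree $\sum_k(\delta_k(\bq+\ba)-1)^+$. This number is at most $i+w(\ba)-1$ if $\ba\neq\zero$, and at most $(i-1)^+$ if $\ba=\zero$. In both cases it is less than $i+j$. Thus
\[
H^{i+j}(\cF_j(\bp-\bq))=0\qquad\text{whenever }\bq\in i\cC\text{ and }i+j>0.
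\]
For $i>0$ the hypercohomology spectral sequence gives $H^i(\cF(\bp-\bq))=0$. For $i=0$ it shows that the kernel of $\cF_0(\bp)\to\cF(\bp)$ has no $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $M$ is regular, then the resolution is quasilinear by Theorem~\ref{thm:forward}. It is finite because only finitely many nef classes satisfy $\delta(\ba)\leq\nn$. Conversely, apply Proposition~\ref{prop:backward} to the sheafification of a quasilinear resolution $F_\bullet$. It shows that $\wt M$ is $\zero$-regular and that $(F_0)_\bp\to M_\bp\to H^0(\wt M(\bp))$ is onto for nef $\bp$. Since $H^0_B(M)_{\geq\zero}=0$, the module $M$ is $\zero$-regular.
\end{proof}

\section{Varieties Admitting a Criterion}\label{sec:converse}

In this section $X$ is again an arbitrary smooth projective toric variety.

\subsection{Lines and Regular Divisors}

A \emph{line} in $X$ is a smooth rational curve $Y$ with $\bc\cdot Y\leq1$ for all $\bc\in\cC$. Its structure sheaf is $\zero$-regular, since $H^1(\PP^1,\OO(k))=0$ for $k\geq-1$. We will use only the following consequence of a criterion for regularity.
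\begin{itemize}
\item[$(\ast)$] The sheaf $\OO_X$ is $\zero$-regular, and every line in $X$ is an intersection of effective divisors $D$ for which $\OO_D$ is $\zero$-regular.
\end{itemize}

\begin{lemma}\label{lem:star}
Each of conditions \textup{(2)} and \textup{(3)} in Theorem~\ref{thm:B} implies $(\ast)$.
\end{lemma}

\begin{proof}
The trivial resolution of $S$, or of $\OO_X$, has shape $Q$. So $\OO_X$ is $\zero$-regular.

Let $Y$ be a line. Then $\OO_Y$ has a resolution $\cF_\bullet$ of shape $Q$; in case (2) we obtain it by sheafifying the minimal free resolution of $M(\OO_Y)_{\geq\zero}$. Write $\cF_0=\OO^N$. Since $H^0(\OO_Y)=\kk$, after a change of basis the kernel of $\cF_0\to\OO_Y$ is $\cI_Y\oplus\OO^{N-1}$. Hence $\cI_Y$ is generated by nonzero forms $f\in S_\ba$, where $\OO(-\ba)$ is a summand of $\cF_1$.

For such an $f$, let $D=V(f)$. The resolution $0\to\OO(-\ba)\to\OO$ of $\OO_D$ has shape $Q$, which settles case (3). In case (2) the class $\ba$ is nef, so $0\to S(-\ba)\to S$ is the minimal free resolution of $(S/\langle f\rangle)_{\geq\zero}$. Also $H^0_B(S/\langle f\rangle)=0$, because $H^0_B(S)=H^1_B(S)=0$. So $S/\langle f\rangle$ is $\zero$-regular, and therefore so is $\OO_D$.
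\end{proof}

\begin{lemma}\label{lem:degree}
Let $Z\subseteq X$ be a closed subscheme of dimension $k$ with $\OO_Z$ $\zero$-regular, and let $Z'\subseteq Z$ be an integral closed subscheme of dimension $k$. Then $\bc_1\cdots\bc_k\cdot Z'\leq1$ for all $\bc_1,\dots,\bc_k\in\cC$.
\end{lemma}

\begin{proof}
Suppose $\cF$ is $\zero$-regular and $s\in S_\bc$ is a nonzerodivisor on $\cF$, where $\bc\in\cC$. The long exact sequence of $0\to\cF(-\bc)\to\cF\to\cF/s\cF\to0$ shows that $\cF/s\cF$ is $\zero$-regular and that $H^0(\cF)\to H^0(\cF/s\cF)$ is onto.

The $\bc_i$ are globally generated, so we can choose $s_i\in S_{\bc_i}$ to be successive nonzerodivisors on both $\OO_Z$ and $\OO_{Z'}$. Let $V$ be their common zero scheme. Then $Z\cap V$ is finite, so both maps
\[
H^0(\OO_Z)\to H^0(\OO_{Z\cap V})\to H^0(\OO_{Z'\cap V})
\]
are onto. The composite factors through $H^0(\OO_{Z'})=\kk$, and its target has dimension $\bc_1\cdots\bc_k\cdot Z'$.
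\end{proof}

\subsection{The Polytopes of the Nef Generators}

Let $P=\sum_{\bc\in\cC}P_\bc$. This is the polytope of an ample class, so its normal fan is $\Sigma$. Let $\cE\subset L$ be the set of edge vectors of the polytopes $P_\bc$, taken with both signs. Every edge of $P$ is parallel to an element of $\cE$, so $\cE$ spans $L_\RR$.

The next lemma is closely related to Nill's study of families of polytopes of mixed degree zero \cite{Nill17}.

\begin{lemma}\label{lem:polytopes}
Suppose $\OO_X$ is $\zero$-regular.
\begin{enumerate}
\item Any $n$ vectors in $\cE$ have determinant $0$ or $\pm1$.
\item Every $P_\bc$ with $\bc\in\cC$ is a unimodular simplex.
\item No triangle occurs among the $P_\bc$ together with its negative, up to translation.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degree}, every mixed volume of the $P_\bc$ is at most $1$. Monotonicity gives (1).

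Suppose $P_{\bc_1},\dots,P_{\bc_k}$ are parallel to a rational subspace $V$ of dimension $k$. Choose $v_{k+1},\dots,v_n\in\cE$ forming a basis of $L_\RR/V$. By the product formula \cite[\S5.3]{Schneider14}, the number
\[
\MV(P_{\bc_1},\dots,P_{\bc_k},[0,v_{k+1}],\dots,[0,v_n])\leq1
\]
is a positive integer multiple of the mixed volume of $P_{\bc_1},\dots,P_{\bc_k}$ computed in $V$. Taking all $\bc_i=\bc$ and $k=\dim P_\bc$ shows that $P_\bc$ has normalized volume $1$, which is (2). Part (3) follows because a unimodular triangle and its negative have mixed volume $2$.
\end{proof}

In particular the primitive edge vectors of $P$ belong to $\cE$. A \emph{circuit} is a minimal linearly dependent subset of $\cE$.

\begin{lemma}\label{lem:square}
Assume $(\ast)$. If a face of $P$ is a parallelogram with primitive edge vectors $v$ and $v'$, then no circuit contains both $v$ and $v'$.
\end{lemma}

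\begin{proof}
The face corresponds to a toric surface $Z\cong\PP^1\times\PP^1$ in $X$, with torus coordinates $\chi^v$ and $\chi^{v'}$. It is a sum of faces of the unimodular simplices $P_\bc$, so each of those faces is a point or a translate of $[0,v]$ or $[0,v']$. Thus each $\bc\in\cC$ restricts to $\OO$, $\OO(1,0)$, or $\OO(0,1)$ on $Z$. A general curve $Y\subset Z$ of bidegree $(1,1)$ is therefore a line.

By $(\ast)$ there is a divisor $D$ with $\OO_D$ $\zero$-regular that contains $Y$ but not $Z$. Let $D'=V(f)$ be a prime component of $D$ containing $Y$. Since $Y$ meets the open orbit of $Z$, the divisor $D'$ is not torus invariant, so no variable divides $f$. Let $N$ be the Newton polytope of $f$, regarded as a polytope in $L_\RR$ up to translation.

The restriction of $f$ to $Z$ is the sum of some of the terms of $f$, and it is a nonzero multiple of the equation of $Y$. Hence $N$ contains a translate of $[0,v]+[0,v']$. On a smooth projective toric modification of $X$, the polytope $N$ defines a nef divisor. Because no variable divides $f$, this divisor pushes forward to the class of $D'$. The projection formula then gives
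\[
\bc_1\cdots\bc_{n-1}\cdot D'=\MV(P_{\bc_1},\dots,P_{\bc_{n-1}},N).
\]

Suppose a circuit contains $v$ and $v'$. Remove $v'$ from it and extend the rest to a basis $v_1,\dots,v_{n-1},v$ of $L_\RR$ inside $\cE$. Then $v_1,\dots,v_{n-1},v'$ is also a basis. Choose $\bc_i\in\cC$ so that $v_i$ is an edge vector of $P_{\bc_i}$. Then
\[
\bc_1\cdots\bc_{n-1}\cdot D'\geq|\det(v_1,\dots,v_{n-1},v)|+|\det(v_1,\dots,v_{n-1},v')|=2,
\]
which contradicts Lemma~\ref{lem:degree}.
\end{proof}

\subsection{The Classification}

The second step below is an easy instance of Heller's work on maximal unimodular systems \cite{Heller57}. We give the direct argument.

\begin{theorem}\label{thm:classification}
If $X$ satisfies $(\ast)$, then $X$ is a two-point product.
\end{theorem}

\begin{proof}
\emph{Step 1: splitting into factors.} Lying in a common circuit is an equivalence relation on $\cE$. Its classes are the connected components of the matroid of $\cE$, and $L_\RR$ is the direct sum of their spans $V_1,\dots,V_r$. The three edges of a triangle form a circuit, so each simplex $P_\bc$ is parallel to a single $V_k$. Hence $P$ is a product of polytopes in the $V_k$. The primitive edge vectors at a vertex of $P$ form a basis of $L$, so $L=\bigoplus(L\cap V_k)$.

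Thus $X$ is a product of toric varieties, and $\cC$ is the union of their sets of nef generators. Each factor inherits the conclusions of Lemma~\ref{lem:polytopes}, and by Lemma~\ref{lem:square} its polytope has no parallelogram face. We replace $X$ by one factor and use only these properties. If $n=1$ then $X=\PP^1$, so assume $n\geq2$.

\emph{Step 2: the set $\cE$ is a root system of type $A_n$.} Let $v_1,\dots,v_n$ be the primitive edge vectors at a vertex of $P$. They form a basis of $L$. By Lemma~\ref{lem:polytopes}(1), in this basis every square minor of a matrix with rows in $\cE$ is $0$ or $\pm1$.

For $i\neq j$, the $2$-face spanned by $v_i$ and $v_j$ is not a parallelogram, so it has a third edge direction. Hence $v_i+v_j$ or $v_i-v_j$ lies in $\cE$. Change the signs of $v_2,\dots,v_n$ so that $v_1-v_i\in\cE$ for all $i>1$. For $1<i<j$ the vectors $v_1-v_i$, $v_1-v_j$, $v_i+v_j$ have a minor equal to $2$, so $v_i-v_j\in\cE$. Finally, no $v\in\cE$ has equal nonzero coordinates in two positions $i,j$, since $v$ and $v_i-v_j$ would then have a minor $\pm2$.

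Identify $L$ with the vectors of sum zero in $\ZZ^{n+1}$ by $v_i=e_i-e_0$. We have shown that $\cE=\{e_i-e_j\mid i\neq j\}$.

\emph{Step 3: the simplices.} Put $\Delta_I=\conv\{e_i\mid i\in I\}$. The difference of two distinct roots $e_i-e_j$ and $e_{i'}-e_{j'}$ is a root only if $i=i'$ or $j=j'$. So the edges leaving a vertex of $P_\bc$ all have the same first index or all have the same second index. Hence $P_\bc$ is a translate of $\Delta_I$ or $-\Delta_I$ for some $I$ with $|I|\geq2$. We say that this simplex \emph{occurs}. A segment is a translate of its negative.

Let $i,i',j,j'$ be distinct, and let $u\in\RR^{n+1}$ have $u_i=u_{i'}$ and $u_j=u_{j'}$ and no other equal coordinates. The face of each $P_\bc$ on which $u$ is minimal is a point or a segment parallel to $e_i-e_{i'}$ or $e_j-e_{j'}$. Since $P$ has no parallelogram face, the two directions cannot both appear. This has two consequences.
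\begin{enumerate}
\item[(i)] If $\Delta_I$ and $-\Delta_J$ occur, there are no disjoint pairs $\{i,i'\}\subseteq I$ and $\{j,j'\}\subseteq J$. Otherwise, make $u_i=u_{i'}$ the smallest coordinates and $u_j=u_{j'}$ the largest.
\item[(ii)] If $\Delta_I$ and $\Delta_J$ occur, then $|I\smallsetminus J|\leq1$. Otherwise, take $i,i'\in I\smallsetminus J$ and $j,j'\in J$, and make $u_i=u_{i'}$ the smallest coordinates and $u_j=u_{j'}$ the next smallest.
\end{enumerate}
If $\Delta_I$ and $-\Delta_J$ occur with $|I|,|J|\geq3$, then (i) forces $I=J$ and $|I|=3$, contrary to Lemma~\ref{lem:polytopes}(3). So, after multiplying $L$ by $-1$ if necessary, every $P_\bc$ is a translate of some $\Delta_I$. By Step 2, every pair of indices lies in one of these sets $I$. It follows from (ii) that each of them omits at most one index.

\emph{Step 4: the fan.} Let $\sigma$ be a maximal cone of $\Sigma$, and let $i$ index the smallest coordinate of a general point of $\sigma$. For any $j$, choose an occurring $\Delta_I$ with $i,j\in I$. Every $u\in\sigma$ attains its minimum on $\Delta_I$ at $e_i$, so $u_i\leq u_j$ on $\sigma$. Hence $\Sigma$ refines the normal fan of $\Delta_{\{0,\dots,n\}}$.

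Let $T$ be the set of indices $t$ for which $\Delta_{\{0,\dots,n\}\smallsetminus t}$ occurs. Then $\Sigma$ is the normal fan of
\[
\Delta_{\{0,\dots,n\}}+\sum_{t\in T}\Delta_{\{0,\dots,n\}\smallsetminus t}.
\]
So $X$ is the blowup of $\PP^n$ at the coordinate points indexed by $T$, and $\cC$ is contained in $\{H\}\cup\{H-E_t\mid t\in T\}$. Suppose $T$ contains three indices $t,t',t''$. The class $2H-E_t-E_{t'}-E_{t''}$ is nonnegative on every invariant curve, so it is nef. But it is not a sum of the classes $H$ and $H-E_t$, which is impossible because $\cC$ generates $\Nef X$. Hence $|T|\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (1), and let $Q_j$ be the set of nef $\ba$ with $w(\ba)\leq j$. Then (2) follows from Theorem~\ref{thm:A}. Condition (3) follows from Proposition~\ref{prop:backward} and from Theorem~\ref{thm:A} applied to $M(\cF)$. Conversely, each of (2) and (3) implies (1) by Lemma~\ref{lem:star} and Theorem~\ref{thm:classification}.
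\end{proof}

\begin{example}
The Hirzebruch surface $\mathbb F_t$ has a nef generator of self-intersection $t$. For $t\geq2$, Lemma~\ref{lem:degree} shows that its structure sheaf is not $\zero$-regular. On the blowup of $\PP^3$ along a line, the argument of Proposition~\ref{prop:backward} shows that the structure sheaf is $\zero$-regular. There the criterion fails because of the curves of bidegree $(1,1)$ in the exceptional divisor $\PP^1\times\PP^1$.
\end{example}

One could instead define the truncation at $\zero$ to be some submodule of $M$ containing $M_\zero$, and resolve it in the ordinary way. Any such truncation leaves a module generated in degree $\zero$ unchanged. The next result shows that this approach gives nothing beyond \cite{BCHS21}.

\begin{corollary}\label{cor:ordinary}
Suppose there is a shape $Q$ such that a module $M$ generated in degree $\zero$ with $H^0_B(M)=0$ is $\zero$-regular if and only if its ordinary minimal free resolution has shape $Q$. Then $X$ is a product of projective spaces.
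\end{corollary}

\begin{proof}
The modules $S$, $M(\OO_Y)$, and $S/\langle f\rangle$ in the proof of Lemma~\ref{lem:star} are generated in degree $\zero$, so the same proof gives $(\ast)$. Hence $X$ is a two-point product. Suppose it has an exceptional divisor $E=V(y)$. Then $S_E=\kk y$ and $S_{2E}=\kk y^2$.

Let $\xi$ be a subscheme of length two, supported at a point of $E$ and not contained in $E$. The $\zero$-regular module $M(\OO_\xi)$ is generated by $e_0=1$ and a nilpotent section $e_1$. Its relations of degree $E$ are spanned by $ye_1$, so $y^2e_0$ is a minimal relation. Thus $2E\in Q_1$, and $S/\langle y^2\rangle$ must be $\zero$-regular. This forces $H^0(\OO_{2E})=\kk$. However, a local coordinate at the blown-up point pulls back to a nonzero nilpotent section of $\OO_{2E}$.
\end{proof}

\section{Weights and Duality}\label{sec:general}

In this section $X$ is any smooth projective toric variety. We regard $L_\RR$ as the kernel of $\deg\colon\RR^{\Sigma(1)}\to\Pic X\otimes\RR$. Floors, ceilings, and inequalities in $\RR^{\Sigma(1)}$ are taken coordinatewise. For an integer vector $v$ we write $S(v)$ and $\OO(v)$ for the twists by $\deg v$.

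\subsection{Bondal--Thomsen Monads}

The \emph{Bondal--Thomsen collection}, in our sign convention, is the finite set
\[
\Theta=\{\deg\lceil\gamma\rceil\mid\gamma\in L_\RR\}=\Pic X\cap\deg\bigl([0,1)^{\Sigma(1)}\bigr).
\]
Demazure vanishing for $\mathbb Q$-divisors \cite[Thm.~9.3.5]{CLS11} gives
\begin{equation}\label{eq:demazure}
H^i(\OO(\bp-\theta))=0\qquad\text{for }i>0,\ \bp\text{ nef, and }\theta\in\Theta.
\end{equation}

The hyperplanes $\gamma_\rho=k$, for $\rho\in\Sigma(1)$ and $k\in\ZZ$, divide $L_\RR$ into bounded, relatively open cells. Floor and ceiling are constant on each cell $\sigma$. We use the theorem of Hanlon, Hicks, and Lazarev \cite{HHL24} in the form given in \cite[\S3]{CH25}: the diagonal of $X\times X$ has a resolution whose $k$-th term is
\[
\bigoplus_{\sigma}\OO(-\lceil\sigma\rceil)\boxtimes\OO(\lfloor\sigma\rfloor),
\]
summed over the $k$-dimensional cells modulo $L$. The differential is the cellular boundary map, in which a facet $\tau$ of $\sigma$ has coefficient $\pm x^{\lceil\sigma\rceil-\lceil\tau\rceil}\boxtimes x^{\lfloor\tau\rfloor-\lfloor\sigma\rfloor}$.

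Let $\check C$ denote the \v Cech complex for a finite affine cover of $X$. For a coherent sheaf $\cF$, set
\[
\Phi(\cF)=\Tot\bigoplus_\sigma S(-\lceil\sigma\rceil)\otimes_\kk\check C\bigl(\cF(\lfloor\sigma\rfloor)\bigr).
\]
This is a bounded complex of free modules, usually of infinite rank, generated in degrees from $\Theta$. It is the direct sum of a contractible complex and a minimal complex $G(\cF)$. The latter has finite rank, because $\Phi(\cF)\otimes_S\kk$ has finite-dimensional homology. The sheafification of $G(\cF)$ is the Fourier--Mukai transform of $\cF$ along the diagonal, so its only homology is $\cF$, in index $0$. We call $G(\cF)$ the \emph{Bondal--Thomsen monad} of $\cF$; compare \cite[\S7.4]{BBB25}. By \eqref{eq:demazure},
\begin{equation}\label{eq:nefstrand}
H_j(G(\cF))_\bp=H^{-j}(\cF(\bp))\qquad\text{for all nef }\bp.
\end{equation}

\subsection{Weights}

For $\theta\in\Theta$ consider the polytope $\{t\in\RR_{\geq0}^{\Sigma(1)}\mid\deg t=\theta\}$. Let $\kappa(\theta)$ be its dimension, and let $J(\theta)\subseteq\Sigma(1)$ be the union of the supports of its points. The degrees of the variables indexed by $J(\theta)$ span the smallest face $\ff(\theta)$ of the effective cone that contains $\theta$. A vector $t\geq0$ has degree in $\ff(\theta)$ exactly when it is supported on $J(\theta)$.

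The polytope has a point with all coordinates less than $1$. Moving that point slightly into the relative interior gives a vector $t$ with
\begin{equation}\label{eq:generic}
\deg t=\theta,\qquad0<t_\rho<1\text{ for }\rho\in J(\theta),\qquad t_\rho=0\text{ otherwise}.
\end{equation}
Replacing $t_\rho$ by $1-t_\rho$ on $J(\theta)$ shows that
\[
\theta^*=\sum_{\rho\in J(\theta)}\deg x_\rho-\theta
\]
lies in $\Theta$ and has the same $J$ and $\kappa$ as $\theta$. Write $\theta\prec\theta'$ if $J(\theta)=J(\theta')$ and $\theta'-\theta$ is the degree of a nonconstant monomial. The involution $\theta\mapsto\theta^*$ reverses this order.

\begin{definition}
A \emph{weight} is a function $\phi\colon\Theta\to\ZZ$ with $\phi(\theta)<\phi(\theta')$ whenever $\theta\prec\theta'$. Its \emph{dual} is $\phi^*(\theta)=\kappa(\theta)+1-\phi(\theta^*)$.
\end{definition}

The dual of a weight is a weight, and $\phi^{**}=\phi$. Every $X$ has weights $\phi$ with $\phi^*\geq1$. For these, Serre vanishing shows that every coherent sheaf satisfies the conditions of Theorem~\ref{thm:C} after a sufficiently ample twist.

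\begin{example}\label{ex:product}
On $\PP^{n_1}\times\cdots\times\PP^{n_r}$ we have $\Theta=\{\ba\mid\zero\leq\ba\leq\nn\}$. If $\ba$ has support $I$, then $\kappa(\ba)=\sum_{k\in I}n_k$, and $a^*_k=n_k+1-a_k$ for $k\in I$. Both $w$ and the total degree $\ell(\ba)=\sum a_k$ are weights. We have $w^*(\zero)=\ell^*(\zero)=1$, and for $\ba\neq\zero$,
\[
w^*(\ba)=\ell(\ba),\qquad\ell^*(\ba)=w(\ba).
\]
So quasilinear syzygies correspond to vanishing measured by total degree, which is regularity. Linear syzygies correspond to vanishing measured by $w$, as in \cite[\S6]{BCHS21}.
\end{example}

\subsection{Proof of the Duality}

Fix $\theta\in\Theta$. For a free module $F$ of any rank, generated in degrees from $\Theta$, let $F'$ be the submodule generated by the elements with degree in $\ff(\theta)$. Since $\ff(\theta)$ is a face, $F'$ is the sum of the summands $S(-\theta')$ with $\theta'\in\ff(\theta)$. Let $S^\vee$ be the graded $\kk$-dual of $S$, and define an additive functor
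\[
\nu_\theta(F)=(F'\otimes_SS^\vee)_\theta.
\]
Then $\nu_\theta(S(-\theta'))$ is the dual of $S_{\theta'-\theta}$ if $\theta'=\theta$ or $\theta'\succ\theta$, and is zero otherwise.

The next proposition is a form of local duality along the face $\ff(\theta)$. Related cellular computations with the resolution of the diagonal appear in \cite{CH25,FSS26}.

\begin{proposition}\label{prop:duality}
For every coherent sheaf $\cF$ and every $j$,
\[
H_j\bigl(\nu_\theta G(\cF)\bigr)\cong H^{\kappa(\theta)-j}\bigl(X,\cF(-\theta^*)\bigr).
\]
\end{proposition}

\begin{proof}
Write $J=J(\theta)$ and $\kappa=\kappa(\theta)$. Choose $t$ as in \eqref{eq:generic} and $\gamma\in L_\RR$ with $\lceil\gamma\rceil-\gamma=t$. Then $\deg\lceil\gamma\rceil=\theta$ and $\deg\lfloor\gamma\rfloor=-\theta^*$, and $\gamma_\rho$ is an integer exactly when $\rho\notin J$. Additive functors preserve homotopy equivalences, so we may compute with $\Phi(\cF)$.

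Given a cell modulo $L$ and a monomial $x^\alpha$ of degree $\deg\lceil\sigma\rceil-\theta$, there is a unique representative $\sigma$ with $\lceil\sigma\rceil=\lceil\gamma\rceil+\alpha$. So the space $\bigoplus_\sigma\nu_\theta(S(-\lceil\sigma\rceil))$ has a basis indexed by the cells $\sigma\subset L_\RR$ with $\lceil\sigma\rceil\geq\lceil\gamma\rceil$ and $\deg\lceil\sigma\rceil\in\ff(\theta)$. We claim that these are the cells contained in
\[
U=\{\eta\in L_\RR\mid\eta_\rho>\lfloor\gamma_\rho\rfloor\text{ for }\rho\in J,\ \ \eta_\rho=\gamma_\rho\text{ for }\rho\notin J\}.
\]
Suppose $\lceil\eta\rceil\geq\lceil\gamma\rceil$. Then $\lceil\eta\rceil-\eta$ and $\lceil\eta\rceil-\gamma$ are nonnegative vectors of degree $\deg\lceil\eta\rceil$. This degree lies in $\ff(\theta)$ exactly when both vectors are supported on $J$, that is, when $\eta_\rho=\gamma_\rho$ for all $\rho\notin J$. For $\rho\in J$, the inequality $\lceil\eta_\rho\rceil\geq\lceil\gamma_\rho\rceil$ says that $\eta_\rho>\lfloor\gamma_\rho\rfloor$. This proves the claim. Note that $U$ is a bounded convex set, open in an affine space of dimension $\kappa$, and that $\gamma\in U$.

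It follows that $\nu_\theta\Phi(\cF)=\Tot\check C(\wt N\otimes\cF)$, where
\[
N=\bigoplus_{\sigma\subseteq U}S(\lfloor\sigma\rfloor)
\]
has the cellular differential with facets outside $U$ omitted. Identify $S(\lfloor\sigma\rfloor)$ with the submodule $x^{-\lfloor\sigma\rfloor}S$ of the Laurent polynomial ring, so that the maps in $N$ become signed inclusions. For an integer vector $v$, the strand of $N$ belonging to $x^{-v}$ computes the Borel--Moore homology of the closed subset
\[
U_v=\{\eta\in U\mid\eta\geq v\}\subseteq U.
\]

If $v\leq\lfloor\gamma\rfloor$, then $U_v=U$, whose Borel--Moore homology is $\kk$ in index $\kappa$. Otherwise $\gamma\notin U_v$. If $\eta\in U$ has $\eta_\rho<v_\rho$, then $\lfloor\gamma_\rho\rfloor\leq\eta_\rho<v_\rho$, and hence $\gamma_\rho<v_\rho$. So the open set $U\smallsetminus U_v$ is star-shaped about $\gamma$. Both $U$ and $U\smallsetminus U_v$ are then contractible $\kappa$-manifolds, and by Poincar\'e duality the restriction map on Borel--Moore homology is an isomorphism. The long exact sequence shows that $U_v$ has no Borel--Moore homology.

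Therefore the only homology of $N$ is $x^{-\lfloor\gamma\rfloor}S\cong S(-\theta^*)$, in index $\kappa$, generated by the fundamental class of $U$. Since $\wt N$ is a bounded complex of vector bundles, $\wt N\otimes\cF$ is quasi-isomorphic to $\cF(-\theta^*)$ placed in index $\kappa$.
\end{proof}

The remaining argument is the standard one for extremal Betti numbers; compare \cite{BCP99}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $G=G(\cF)$. By Proposition~\ref{prop:duality}, condition (2) says that
\[
H_j(\nu_\theta G)=0\qquad\text{for all }\theta\in\Theta\text{ and all }j<\phi(\theta).
\]
Assume (1). A summand $S(-\theta')$ of $G_j$ contributes to $\nu_\theta G_j$ only if $\theta'\succeq\theta$, and then $j\geq\phi(\theta')\geq\phi(\theta)$. So (2) holds.

Suppose (1) fails. Choose $\theta$ maximal for $\prec$ such that $S(-\theta)$ is a summand of some $G_j$ with $j<\phi(\theta)$. Since $G$ is minimal and $\m$ kills $S^\vee_\zero$, the differential of $\nu_\theta G$ vanishes on the contribution of every summand $S(-\theta)$. In particular $\nu_\theta G_j$ contains a nonzero cycle. Any $\theta'\succ\theta$ has $\phi(\theta')>\phi(\theta)\geq j+1$, so by maximality $S(-\theta')$ is not a summand of $G_{j+1}$. Thus the differential vanishes on all of $\nu_\theta G_{j+1}$. Hence $H_j(\nu_\theta G)\neq0$, and (2) fails.
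\end{proof}

\subsection{Truncations with No Saturation Hypothesis}

When $\Theta\subset\Nef X$, Theorem~\ref{thm:C} becomes a statement about truncations of arbitrary modules. This containment holds for products of projective spaces. It also holds for toric del Pezzo surfaces, where every $\theta\in\Theta$ has degree greater than $-1$ on each invariant curve.

\begin{theorem}\label{thm:modules}
Suppose $\Theta\subset\Nef X$. Let $\phi$ be a weight, $M$ any module, and $F_\bullet$ the minimal free resolution of $M_{\geq\bd}$. The following are equivalent.
\begin{enumerate}
\item Every generator of $F_j$ has degree $\bd+\theta$ with $\theta\in\Theta$ and $\phi(\theta)\leq j$.
\item $H^i_B(M)_{\geq\bd}=0$ for all $i$, and $H^i(\wt M(\bd-\theta))=0$ for all $\theta\in\Theta$ and $i\geq\phi^*(\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\bd=\zero$. Under (1), the vanishing \eqref{eq:demazure} shows that $(F_\bullet)_\bp$ computes $\mathbf R\Gamma(\wt M(\bp))$ for nef $\bp$. It also resolves $M_\bp$, so $H^i_B(M)_\bp=0$ for all $i$. We may therefore assume this vanishing in both directions. By Theorem~\ref{thm:C} it remains to show that $G=G(\wt M)$ is isomorphic to $F_\bullet$.

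By \eqref{eq:nefstrand}, the only homology of $G$ in a nef degree $\bp$ is $H^0(\wt M(\bp))=M_\bp$, in index $0$. A generator of the lowest nonzero term of $G$ gives a nonzero homology class of nef degree, so $G_j=0$ for $j<0$. The modules $G_0$ and $G_1$ are generated in nef degrees, where $M\to\Gamma_*\wt M$ is bijective. So the augmentation $G_0\to\Gamma_*\wt M$ lifts to an augmentation $G_0\to M$. This makes $G$ a minimal free resolution of $M_{\geq\zero}$.
\end{proof}

\begin{corollary}\label{cor:torsion}
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$, let $M$ be any module, and let $M'$ be the quotient of $M$ by its socle in degree $\bd$. Then $M$ is $\bd$-regular if and only if the minimal free resolution of $M'_{\geq\bd}$ is quasilinear and has all its generators in degrees $\leq\bd+\nn$.
\end{corollary}

\begin{proof}
The modules $M$ and $M'$ have the same local cohomology, except for $H^0_B$ in degree $\bd$. So one is $\bd$-regular exactly when the other is. If $M$ is $\bd$-regular, then $H^0_B(M)_\bd$ is the socle in degree $\bd$, so $H^0_B(M')_\bd=0$. By Example~\ref{ex:product}, $M'$ then satisfies condition (2) of Theorem~\ref{thm:modules} for $\phi=w$, and the resolution has the stated form. Conversely, if the resolution has that form, then $H^0_B(M')_{\geq\bd}=0$ by Theorem~\ref{thm:modules}, and $M'$ is $\bd$-regular by Theorem~\ref{thm:A}.
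\end{proof}

That regularity forces the bound $\bd+\nn$ is contained in \cite[\S4.1]{BCHS21}; see also \cite[\S4]{CH22}. The point of the corollary is that this bound replaces the hypothesis on $H^0_B$ in the converse. It cannot be omitted: for $r\geq2$ the module $S/B$ has a quasilinear resolution but is not $\zero$-regular.

\section{Regularity and Betti Tables}\label{sec:betti}

A shape records which Betti numbers may be nonzero. One may ask whether their actual values can do better. For most toric varieties they cannot.

\begin{proposition}\label{prop:betti}
Suppose $\OO_X$ is not $\zero$-regular. Then there are modules $M$ and $N$, generated in degree $\zero$ and without $B$-torsion, such that $M$ is $\zero$-regular, $N$ is not, and the minimal free resolutions of $M_{\geq\zero}$ and $N_{\geq\zero}$ have the same graded Betti numbers. The ordinary graded Betti numbers of $M$ and $N$ also agree.
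\end{proposition}

\begin{proof}
By Serre vanishing and Lemma~\ref{lem:mumford}, some line bundle $\OO(\bb)$ is $\zero$-regular. Let $M=M(\OO(\bb))$, choose a nonzero $s\in M_\zero$, and put $N=S\oplus M/Ss$. Since $Ss\cong S$ and $H^1_B(S)=0$, the module $N$ has no $B$-torsion. It is not $\zero$-regular, because $S$ is not.

Let $S\oplus F\to M$ be a minimal free cover that sends the first generator to $s$. Projection to $F$ identifies its kernel with the kernel of $F\to M/Ss$. Thus $M$ and $N$ have isomorphic free covers and isomorphic first syzygy modules, and these determine the terms of both kinds of resolution.
\end{proof}

By Lemma~\ref{lem:degree}, Proposition~\ref{prop:betti} applies as soon as some intersection number of nef generators exceeds $1$. Our results thus divide the smooth projective toric varieties into three classes.
\begin{enumerate}
\item On two-point products, regularity is determined by the twists in the resolution of the truncation.
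\item If $\OO_X$ is not $\zero$-regular, it is not determined even by the full Betti table of the truncation.
\item On the remaining varieties, such as the blowup of $\PP^3$ along a line, it is not characterized by any shape.
\end{enumerate}
We have not decided whether the full Betti table can determine regularity on some variety in the third class. Theorem~\ref{thm:C} applies to all three.

\end{document}
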